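\documentclass{amsbook}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\frontmatter

\title{Periodic Point Theory and Trace for Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Abstract}
For a family of self-maps of a compact smooth $m$-manifold over a base of dimension at most $m-3$, the fiberwise Reidemeister trace decides whether the fixed points can be removed.

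We extend this theorem to periodic points. In the same range, the $n$th fiberwise Fuller trace decides whether the points of period dividing $n$ can be removed. This proves a conjecture of Malkiewich and Ponto.

We also show that the range is optimal for every $m\geq 3$, already for fixed points. The theorem holds for each finite set of periods that is closed under divisors, and it fails for the set of all periods.

\tableofcontents

\renewcommand{\thetheorem}{\Alph{theorem}}
\chapter*{Introduction}

A fixed point theorem provides an invariant whose nonvanishing forces a fixed point. A converse says that when the invariant vanishes the fixed points can be removed by a homotopy. For a single self-map of a manifold of dimension at least three, Wecken proved such a converse for the Reidemeister trace. For families there is the following theorem. Klein and Williams \cite{KW} constructed the complete obstruction and Ponto \cite[Theorem E]{Ponto} identified it with a trace.

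\begin{theorem}[Klein--Williams, Ponto]\label{fixed}
Let $E\to B$ be a smooth bundle of compact $m$-manifolds with $\dim B\leq m-3$. The fixed points of a fiberwise map $f\colon E\to E$ can be removed by a fiberwise homotopy exactly when its fiberwise Reidemeister trace vanishes.
\end{theorem}

Periodic points are harder to remove, since a homotopy of $f^n$ need not come from a homotopy of $f$. The fixed points of $f^n$ correspond to those of the Fuller map
\[\Psi^nf(x_0,\ldots,x_{n-1})=(f(x_{n-1}),f(x_0),\ldots,f(x_{n-2})).\]
This map is equivariant for the cyclic group $C_n$, and its equivariant Reidemeister trace is the \emph{$n$th Fuller trace} of $f$ \cite{KW2,MP}. For a single map it is a complete obstruction. Jezierski \cite{Jez1,Jez2} proved that the first two conditions below are equivalent, and Malkiewich and Ponto \cite{MP} added the third.

\begin{theorem}[Jezierski, Malkiewich--Ponto]\label{single}
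For a self-map $f$ of a compact smooth manifold of dimension at least three the following are equivalent: $f$ is homotopic to a map $g$ such that $g^n$ has no fixed points; the Nielsen number of $f^k$ is zero for each $k$ dividing $n$; the $n$th Fuller trace of $f$ is zero.
\end{theorem}

Malkiewich and Ponto conjectured the common generalization of these theorems for smooth bundles of closed manifolds \cite[Conjecture 1.8]{MP}. It is recorded as open by L.~Williams \cite{Williams}, who showed that in families the traces of the iterates can vanish when the Fuller trace does not. Our main result proves the conjecture.

By the \emph{period} of a point we mean its least period. For a set $\cS$ of positive integers, $\Per_\cS(f)$ is the set of points with period in $\cS$. If $\cS$ is finite and closed under divisors there is a truncation $R^\cS_B(f)$ of the fiberwise Fuller trace, see Definition \ref{fuller}. It is the $n$th fiberwise Fuller trace when $\cS$ is the set of divisors of $n$.

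\begin{theorem}\label{main}
Let $M$ be a compact smooth $m$-manifold, possibly with boundary. Let $E\to B$ be a fiber bundle with fiber $M$ over a CW complex of dimension at most $m-3$, and let $f\colon E\to E$ be a fiberwise map. Then $f$ is fiberwise homotopic to a map $g$ such that $g^n$ has no fixed points if and only if the $n$th fiberwise Fuller trace of $f$ is zero.

More generally, if $\cS$ is finite and closed under divisors, $f$ is fiberwise homotopic to a map $g$ with $\Per_\cS(g)=\emptyset$ if and only if $R^\cS_B(f)=0$.
\end{theorem}

The transition functions need only be homeomorphisms, and $B$ need not be compact. Theorem \ref{fixed} is the case $n=1$. The next result shows that the bound on the dimension cannot be relaxed in Theorem \ref{fixed} or in Theorem \ref{main}, even if the lower periods are absent to begin with.

\begin{theorem}\label{sharp}
For every $m\geq 3$ and $k\geq 1$ there are a closed smooth $m$-manifold $M$ and a fiberwise self-map $f$ of $S^{m-2}\times M\to S^{m-2}$ with the following properties. All fiberwise Fuller traces of $f$ are zero and $f$ has no points of period less than $k$, but $g^k$ has a fixed point for every $g$ fiberwise homotopic to $f$.
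\end{theorem}

The finiteness of $\cS$ is also necessary, even when $B$ is a point.

\begin{theorem}\label{infinite}
For every $m\geq 5$ there is a self-map $f$ of a closed smooth $m$-manifold such that all Fuller traces of $f$ are zero, but every map homotopic to $f$ has a periodic point.
\end{theorem}

Our proof of Theorem \ref{main} removes the periods in increasing order, as Jezierski does for a single map. When the lower periods are gone, the points of period $k$ form a framed manifold with a free action of $C_k$, and a nullhomotopy of the trace supplies a nullbordism $W$. (Framed bordism is also used to describe the Fuller trace in \cite{KW2,Williams}.) Following the method of Hatcher and Quinn for intersections \cite{HQ}, we embed $W$ in $E$ and change $f$ near it.

There are two difficulties that do not occur for fixed points. The derivative of a Fuller map has a special block form, and the framing of $W$ must be put in this form. Also, a change of $f$ affects all the points of an orbit at once, so it can create orbits of period $k$ or less. We deal with both, and produce a homotopy whose periodic set is exactly $W$, with its given framing. This precision lets us reuse the nullhomotopy at the next period and on the next cell of $B$.

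In Chapter \ref{ch1} we recall the Fuller trace and its relation to bordism. Chapter \ref{ch2} treats the block form of the derivative. In Chapter \ref{ch3} we construct the homotopy and prove Theorem \ref{main}. Chapter \ref{ch4} proves Theorems \ref{sharp} and \ref{infinite}, and it does not depend on Chapters \ref{ch2} and \ref{ch3}.

\mainmatter
\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}
\renewcommand{\thesection}{\thechapter.\arabic{section}}

\chapter{The Fuller trace and framed bordism}\label{ch1}

This chapter collects the formal part of the proof. We use the geometric formula for the Fuller trace, and we describe stable maps by their zero sets in the manner of Dold \cite{Dold}.

Let $\cS$ be a finite set of positive integers closed under divisors, with least common multiple $n$. Let $T$ generate $C_n$. It acts on tuples indexed by $\Z/n$ by $(Tv)_i=v_{i+1}$. For a $C_n$-space $Y$ we write $Y_k$ for the fixed set of $T^k$ and $Y_\cS$ for the union of the $Y_k$ with $k\in\cS$.

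\section{Cycles and the Fuller trace}

Let $V=(\R^N)^n$, and let $Y\to X$ be an equivariant fibration over a space with trivial action.

\begin{definition}
A \emph{cycle} in $Y$ consists of an invariant open set $U\subset X\times V_\cS$, an equivariant map $\sigma\colon U\to V$ whose zero set $Z$ is closed in $X\times S^V$, and an equivariant map $\lambda\colon U\to Y$ over $X$, called the \emph{label}. It is \emph{empty} if $Z=\emptyset$. A \emph{homotopy} of cycles is a cycle in $Y\times I\to X\times I$.
\end{definition}

We \emph{suspend} a cycle by increasing $N$ and extending $\sigma$ by the identity in the new coordinates. Replacing $U$ by a smaller neighborhood $U'$ of $Z$ is a homotopy, with domain $U\times[0,1)\cup U'\times I$. We use both operations without comment.

If $\psi$ is an invariant cutoff function supported in $U$ and equal to $1$ near $Z$, then $(\sigma/\psi)\wedge\lambda$ extends to a fiberwise based equivariant map
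\begin{equation}\label{collapse}
X\times (S^V)_\cS\longrightarrow S^V\wedge_X Y_+ .
\end{equation}
Conversely, such a map restricts to a cycle on the preimage of $V\times Y$. These constructions are inverse up to homotopy. Suppose $\cS$ is the set of divisors of $n$ and $X$ is a finite dimensional CW complex. By the equivariant Freudenthal theorem, cycles up to homotopy and suspension are then the same as fiberwise equivariant stable homotopy classes of maps $S^0_X\to Y_+$.

Now let $E\to B$ be a bundle whose fiber is a compact ENR. A \emph{presentation} of $E$ is a fiberwise embedding $e\colon E\to B\times\R^N$ with a fiberwise retraction $r$ from a neighborhood of the image to $E$.

\begin{lemma}\label{presentation}
Any two presentations are homotopic after increasing $N$. Presentations exist when $B$ is a finite dimensional CW complex.
\end{lemma}

\begin{proof}
Given $(e_0,r_0)$ and $(e_1,r_1)$, first use the embeddings $(e_0,te_1)$ with the retraction $(v_0,v_1)\mapsto r_0(v_0)$. Then keep the embedding $(e_0,e_1)$ and use the retractions $r_0((1-t)e_0r_0v_0+te_0r_1v_1)$. Finally use $((1-t)e_0,e_1)$ with the retraction $r_1(v_1)$. The bundle is trivial over a cell, so the first statement lets us extend a presentation from each skeleton to the next.
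\end{proof}

Let $f\colon E\to E$ be a fiberwise map. A point of $\Lambda^n(f)$ is a tuple $(x_i,\gamma_i)_{i\in\Z/n}$ in one fiber of $E$, where $\gamma_i$ is a Moore path from $f(x_i)$ to $x_{i+1}$. This is the fiberwise twisted loop space of $\Psi^nf$. It is an equivariant fibration over $B$, and $\Lambda^n(f)_k=\Lambda^k(f)$ when $k$ divides $n$.

\begin{definition}\label{fuller}
The \emph{Fuller cycle} of $(e,r,f)$ is the cycle in $\Lambda^n(f)$ with
\[\sigma(v)_{i+1}=v_{i+1}-efr(v_i).\]
Its label has $x_i=r(v_i)$, and $\gamma_i$ is the image under $r$ of the segment from $efr(v_i)$ to $v_{i+1}$. The domain is the open set where this is defined. Its class is $R^\cS_B(f)$, and $R^\cS_B(f)=0$ means that it is homotopic to an empty cycle.
\end{definition}

When $\cS$ is the set of divisors of $n$ this is the formula for the $n$th fiberwise Fuller trace, see \cite[\S2, \S10]{MP} and \cite[\S2]{Williams}. When $n=1$ it is the fiberwise Reidemeister trace, see \cite[\S7.7]{Malkiewich}. The zero set of the Fuller cycle is $\Per_\cS(f)$, and $T$ acts on it as $f$.

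\section{Formal solutions}

\begin{definition}
A \emph{formal solution} over $B$ is a quadruple $(e,r,f,\omega)$, where $\omega$ is a homotopy from the Fuller cycle of $(e,r,f)$ to an empty cycle. It is \emph{solved} over $A\subset B$ if $\omega$ has no zeros over $A\times I$. A \emph{deformation} is a formal solution for $E\times I\to B\times I$.
\end{definition}

If a formal solution is solved over $A$, then $\Per_\cS(f)$ has no points over $A$.

Given a formal solution and a homotopy $(e_t,r_t,f_t)$ of its first three entries, we get a deformation as follows. Let $\omega_t$ run through the Fuller cycles at the times $t'$ decreasing from $t$ to $0$, and then follow $\omega$. Move the labels from $\Lambda^n(f_{t'})$ to $\Lambda^n(f_t)$ by preceding $\gamma_i$ with the track of the homotopy from $f_t(x_i)$ to $f_{t'}(x_i)$. We call this \emph{transport}. The only zeros it adds are the points of the sets $\Per_\cS(f_{t'})$.

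Transport shows that the vanishing of $R^\cS_B(f)$ depends only on the fiberwise homotopy class of $f$. In particular it is necessary for the removal of $\Per_\cS(f)$.

\section{Framed manifolds of zeros}\label{framings}

Fix $k\in\cS$, so that $V_k=(\R^N)^k$. A \emph{framing} of a $C_k$-vector bundle $\cT$ of rank $q$ over a free $C_k$-space is an equivariant exact sequence
\[0\to\cT\xrightarrow{\ j\ }\R^q\oplus V_k\xrightarrow{\ D\ }V_k\to0.\]
Up to a contractible choice this is an isomorphism $\cT\oplus V_k\cong\R^q\oplus V_k$. A framing of a manifold is a framing of its tangent bundle. We always take $N$ large compared to $m$.

Suppose $X\subset\R^q$ is a disc or a product of discs, and $C_k$ acts freely on the set $Z_k$ of a cycle over $X$. We say $Z_k$ is \emph{regular} if $\sigma\colon U_k\to V_k$ and its restrictions over the faces of $X$ are smooth submersions near $Z_k$. The inclusion and $d\sigma$ then frame $Z_k$.

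A framing of $W$ \emph{extends} a framing of $P=\partial W$ if the last coordinate of $\R^q$ vanishes on $j(TP)$ and is positive on inward vectors, and setting this coordinate to zero gives the framing of $P$. The framings of $TW|_P$ that extend a given framing of $P$ form a contractible space. The resulting map from framings of $P$ to framings of $TW|_P$ is, at each point, a stabilization $GL_d\to GL_{d+1}$ with $d\geq N$. So it is highly connected.

\begin{lemma}\label{cancel}
Consider a cycle in $Y$ over $X$ as above with $Z_d=\emptyset$ for all $d\in\cS$ less than $k$. Suppose $Z_k$ is regular, lies over the interior of $X$, and bounds as a framed free $C_k$-manifold with an equivariant map to $Y_k$. Then the cycle is homotopic relative to $\partial X$ to one with $Z_d=\emptyset$ for all $d\in\cS$ with $d\leq k$. The number of suspensions needed depends only on $\dim X$.
\end{lemma}

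\begin{proof}
Let $A$ be the union of $\partial X\times (S^V)_k$ and the sets $X\times(S^V)_d$ for $d\in\cS$ less than $k$. Choose $\psi$ to vanish on $A$. Then the map \eqref{collapse} is trivial on $A$, and $C_k$ acts freely on the complement of $A$ in $X\times(S^V)_k$.

So the usual Pontryagin--Thom argument applies. After suspending, embed the nullbordism equivariantly in the free part of $\mathrm{int}(X)\times V_k\times[0,1)$. Its framing identifies its normal bundle with $V_k$. Since $Y_k\to X$ is a fibration, its map to $Y_k$ can be deformed to lie over $X$ and then extended to a tubular neighborhood. The collapse map gives a nullhomotopy, relative to $A$, of the restriction of \eqref{collapse} to $X\times(S^V)_k$. Extend it to be constant on $A$ and over $\partial X$, and then to $X\times(S^V)_\cS$ by equivariant homotopy extension and lifting.
\end{proof}

\chapter{Framings and derivatives}\label{ch2}

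The derivative of a map frames its manifold of periodic points. In this chapter we show that, up to homotopy and in a range of dimensions, every framing has this form.

\section{Linear models at one orbit}

Let $\cT$ be a vector space of dimension $q$, and let $\tau_i$, $i\in\Z/k$, be vector spaces. Suppose we have linear maps $\beta\colon\cT\to\R^q$ and $x_i\colon\cT\to\tau_i$ such that each $(\beta,x_i)$ is injective. Put
\[\nu_i=(\R^q\oplus\tau_i)/\cT,\qquad \nu=\Big(\R^q\oplus\bigoplus_i\tau_i\Big)\Big/\cT,\]
and let $p_i\colon\nu\to\nu_i$ be the projections. Note that $\dim\nu_i=\dim\tau_i$.

Consider tuples $L$ of linear maps $L_i\colon\R^q\oplus\tau_i\to\tau_{i+1}$ with $L_i\circ(\beta,x_i)=x_{i+1}$. Each $L_i$ ranges over an affine space modeled on $\Hom(\nu_i,\tau_{i+1})$. The formula
\begin{equation}\label{block}
D_L(u,v)_{i+1}=v_{i+1}-L_i(u,v_i)
\end{equation}
defines a map $D_L\colon\nu\to\bigoplus\tau_i$. We call $L$ a \emph{linear model} if $D_L$ is an isomorphism, and we write $\cL$ for the open set of linear models.

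\begin{lemma}\label{stabilize}
Let $k\geq2$. Suppose $\tau_1=\tau_1'\oplus\R e$ and $x_1(\cT)\subset\tau_1'$. Let $\cL'\subset\cL$ consist of the models for which $L_1e=0$ and $L_0$ has image in $\tau_1'$. Then the inclusion $\cL'\to\cL$ is $(\dim\tau_1'-1)$-connected.
\end{lemma}

\begin{proof}
For $L\in\cL$ the map $p_1D_L^{-1}\colon\tau_1\to\nu_1$ is an isomorphism. Indeed, suppose $D_Lz\in\tau_1$ and $p_1z=0$. Then $z$ has a representative $(0,v)$ with $v_1=0$, and \eqref{block} gives $v_2=\cdots=v_k=0$.

Let $\alpha(L)=p_1D_L^{-1}e$. This is a nonzero vector of $\nu_1$, so the set $\Sigma\subset\cL$ where it is a negative multiple of $e$ is closed. We have $\alpha=e$ on $\cL'$.

We claim that $\alpha$ is a submersion at each $L\in\Sigma$. Let $z=D_L^{-1}e$. If $p_0z=0$, then $z$ has a representative $(0,v)$ with $v_0=0$. This gives $v_1=e$ and $\alpha(L)=e$, which is false. So $p_0z\neq0$. Varying $L_0$ in the direction $\dot L\in\Hom(\nu_0,\tau_1)$ varies $\alpha$ by $p_1D_L^{-1}(\dot Lp_0z)$, and this can be any vector of $\nu_1$. Therefore $\Sigma$ is a submanifold of codimension $\dim\tau_1'$.

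By general position it is enough to deform $\cL-\Sigma$ into $\cL'$, inside $\cL$ and keeping $\cL'$ fixed. On $\cL-\Sigma$ use a partition of unity to choose $\lambda\in\nu_1^*$ continuously with $\lambda(e)=1$ and $\lambda(\alpha)>0$. Replace $L_1$ by $L_1-t(L_1e)\lambda$ for $0\leq t\leq1$. Since $D_Le=e-L_1e$, this replaces $D_L$ by $D_t=D_L+t(e-D_Le)\lambda p_1$, and
\[\det(D_L^{-1}D_t)=1-t+t\lambda(\alpha)>0.\]
At the end $L_1e=0$, so $D_Le=e$. Invertibility of $D_L$ now does not depend on the $e$-component of $L_0$, and we scale that component to zero.
\end{proof}

The space $\cL'$ is the space of linear models with $\tau_1'$ in place of $\tau_1$. By symmetry the lemma holds for every index.

\begin{prop}\label{pointwise}
If every $\tau_i$ has dimension $m$, the map $\cL\to\Iso(\nu,\bigoplus\tau_i)$ given by $L\mapsto D_L$ is $(m-1)$-connected.
\end{prop}

\begin{proof}
For $k=1$ it is a homeomorphism, so let $k\geq2$. Put $\hat L_i(u,v)=(u,L_i(u,v))$, and define $\red(L)\colon\nu_0\to\tau_0$ by
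\[\red(L)(u,v)=v-L_{k-1}\hat L_{k-2}\cdots\hat L_0(u,v).\]
A complement to $\cT$ in $\R^q\oplus\tau_0$ identifies $\nu$ with $\nu_0\oplus\tau_1\oplus\cdots\oplus\tau_{k-1}$. The block of $D_L$ from $\tau_1\oplus\cdots\oplus\tau_{k-1}$ to itself is unipotent triangular, and its Schur complement is $\red(L)$. So $L\in\cL$ exactly when $\red(L)$ is invertible, and block elimination gives a homotopy from $L\mapsto D_L$ to $L\mapsto\red(L)\oplus\id$. The stabilization $GL_m\to GL_{km}$ is $(m-1)$-connected. It remains to show the same for $\red\colon\cL\to\Iso(\nu_0,\tau_0)$.

Enlarging $\tau_i$ for $i\neq0$ commutes with $\red$. By Lemma \ref{stabilize} we may therefore assume that $\dim\tau_{i+1}\geq\dim\tau_i+m$ for $0\leq i\leq k-2$. The restriction of $L_i$ to $\tau_i$ is an arbitrary linear map extending a given injection on $x_i(\ker\beta)$. For $i\leq k-2$ it fails to be injective only on a finite union of submanifolds of codimension greater than $m$.

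Let $\mathcal A$ be the space of $(L_0,\ldots,L_{k-2})$ for which these restrictions are injective, and let $\cL^\circ\subset\cL$ be its preimage. Then $\mathcal A$ is $(m-1)$-connected and $\cL^\circ\to\cL$ is $m$-connected. Over $\mathcal A$ the composite $\hat L_{k-2}\cdots\hat L_0$ is injective, and giving $\red(L)$ amounts to giving $L_{k-1}$ on its image. So $\cL^\circ\to\mathcal A\times\Iso(\nu_0,\tau_0)$ is an affine bundle. The proposition follows.
\end{proof}

\section{Linear models in families}

Let $Y$ be a compact free $C_k$-manifold, $\cT$ an equivariant vector bundle of rank $q$ on $Y$, and $\tau\subset Y\times\R^N$ a subbundle of rank $m$. Let $\beta'\colon\cT\to\R^q$ be an invariant linear map and $x'\colon\cT\to\tau$ a bundle map, and assume $(\beta',x')$ is injective on fibers.

At $y\in Y$ we have the data of the last section, with $\tau_i=\tau_{T^iy}$ and $x_i=x'T^i$. A \emph{linear model} over $Y$ is a continuous family of maps $L_y\colon\R^q\oplus\tau_y\to\tau_{Ty}$ such that each tuple $(L_{T^iy})_i$ is a linear model. It defines a framing $\varphi(L)$ of $\cT$. In this framing $j=(\beta',(x_i)_i)$, and $D$ is $D_L$ extended by the identity on the orthogonal complement of $\bigoplus\tau_i$ in $V_k$.

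\begin{prop}\label{linear}
If $\dim Y\leq m-1$, every framing of $\cT$ is homotopic to one of the form $\varphi(L)$. If the framing is given by a linear model over $\partial Y$, then $L$ can be chosen to extend that model and the homotopy can be taken relative to $\partial Y$.
\end{prop}

The rank of $\beta'$ may vary, so the spaces $\cL$ need not form a fibration. We use the following case of Michael's selection theorem \cite[Theorem 1.2]{Michael}. \emph{Let $\mathcal Z$ be an open subset of a bundle of Banach affine spaces over a finite polyhedron of dimension at most $d+1$. If every fiber of $\mathcal Z$ is $d$-connected, then every section over a closed subset extends to a section.} (Michael's hypotheses hold because $\mathcal Z$ is completely metrizable and is locally a product of the base with a convex set.)

\begin{proof}
The space of injections $\cT_y\to\R^q\oplus V_k$ is highly connected. So we may assume that the given framing $(j,D)$ has $j=(\beta',(x_i)_i)$. For each orbit in $Y$ consider the pairs consisting of a tuple $L$ and a path in $\Hom(\coker\,j,V_k)$ from $D$ to $D_L\oplus\id$. These form a bundle of Banach affine spaces over $Y/C_k$. Let $\mathcal Z$ be the open subset where the path consists of isomorphisms. Its fibers are homotopy fibers of the maps $\cL\to\Iso(\coker\,j,V_k)$, so they are $(m-2)$-connected by Proposition \ref{pointwise}. A section of $\mathcal Z$ gives the model and the homotopy. In the relative case we extend the section given by constant paths over $\partial Y/C_k$.
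\end{proof}

When the data are smooth we can approximate $L$ by a smooth model.

\chapter{The converse for periodic points}\label{ch3}

In this chapter we turn a nullbordism of the periodic set into a homotopy, and then prove Theorem \ref{main} by induction on periods and cells.

Until the proof of Theorem \ref{main}, $B\subset\R^b$ is a closed disc with $b\leq m-3$, and $E=B\times M$ has projections $\beta$ and $x$. We embed $M$ smoothly in $\R^N$, let $r$ be the nearest point retraction, and write $x\dotplus v=r(x+v)$. Distances are Euclidean. A fiberwise map is determined by its component in $M$, and derivatives and perturbations refer to this component. For a smooth map $f$ with values in the interior of $M$, the derivative of the Fuller cycle at a zero is \eqref{block} for $L=df$, plus the identity in the directions normal to $M$. So a regular set of points of period $k$ has the framing $\varphi(df)$.

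\section{An estimate for orbits near a bordism}

Let $W^+$ be a $(b+1)$-dimensional submanifold of the interior of $E$, with a free action of $C_k$ preserving $\beta$. Let $W\subset W^+$ be compact and invariant. Take $\cT=TW^+$, $\tau=x^*TM$, $x'=dx$, $q=b+1$ and $\beta'=(d\beta,0)$. We write a smooth linear model for these data as
\[(u,c,v)\mapsto L_y(u,v)+c\,\xi_y,\qquad u\in\R^b,\ c\in\R,\ v\in\tau_y.\]
A subscript $i$ means evaluation at $T^iy$.

The operator $D_L$ on $\R^b\oplus\bigoplus\tau_i$ given by \eqref{block} has kernel $T_yW^+$. Its cokernel is a line, spanned by $(\xi_{i-1})_i$. So there is a unique functional $\ell=(\ell_i)$ on $\bigoplus\tau_i$ with $\ell D_L=0$ and $\sum\ell_{i+1}(\xi_i)=k$. We call the model \emph{balanced} if $\ell_{i+1}(\xi_i)=1$ for all $i$ and $y$.

\begin{lemma}\label{balance}
Every such linear model is homotopic to a balanced one.
\end{lemma}

\begin{proof}
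The equation $\ell D_L=0$ gives $\ell_i(v)=\ell_{i+1}(L_i(0,v))$. If one $\ell_i$ were zero they all would be, so none is zero. Choose a smooth field $\xi'$ with $\ell_1(\xi'_y)=1$ for all $y$. By uniqueness $\ell$ is equivariant, so $\ell_{i+1}(\xi'_i)=1$ for all $i$. The straight path from $\xi$ to $\xi'$ keeps $\sum\ell_{i+1}(\xi_i)=k$, so it is a path of linear models.
\end{proof}

A smooth map $G$ from a neighborhood of $W\times0$ in $E\times\R$ to $E$ is \emph{adapted} to $(L,\xi)$ if it is a map over $B$ and, for $y\in W^+$ near $W$, it has value $Ty$ and derivative $(L_y,\xi_y)$ at $(y,0)$.

\begin{lemma}\label{estimate}
For a balanced model there is a constant $C$ with the following property. Let $G$ be adapted to the model, and suppose $z_{i+1}=G(z_i,c_i)$ for $i\in\Z/k$. If the tuple $(z_i,c_i)_i$ is close enough to the set $\{(T^iy,0)_i\mid y\in W\}$, then there is a nearby $y\in W^+$ with
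\[\max_i|z_i-T^iy|+\max_i|c_i|\ \leq\ C\min\big(\max_ic_i,\,-\min_ic_i\big).\]
\end{lemma}

The required closeness depends on $G$, but $C$ does not.

\begin{proof}
Regard $(z_i)_i$ as a point of $B\times M^k$, and embed $W^+$ there by $y\mapsto(T^iy)_i$. In a tubular neighborhood, $(z_i)_i$ is given by a point $y\in W^+$ and a normal vector $\mathbf v$. With $|c|=\max|c_i|$, Taylor's theorem gives
\[D_L\mathbf v-(c_{i-1}\xi_{i-1})_i=O(|\mathbf v|^2+|c|^2).\]
The operator $D_L$ is injective on normal vectors. So when $\mathbf v$ and $c$ are small enough we have $|\mathbf v|\leq C_1|c|$, with $C_1$ depending only on the model. Applying $\ell$ now gives $\sum c_i=O(|c|^2)$, so we may assume $|\sum c_i|\leq|c|/2$. This forces both $\max c_i$ and $-\min c_i$ to be at least $|c|/(2k)$.
\end{proof}

\section{Realizing a bordism by a homotopy}

\begin{prop}\label{realize}
Let $k$ be the largest element of $\cS$. Let $f$ be a smooth fiberwise map with values in the interior of $M$. Suppose $P=\Per_\cS(f)$ consists of points of period $k$, is regular, and lies over the interior of $B$. Let $W$ be a compact free $C_k$-manifold with boundary $P$, with a framing $\varphi_W$ and an equivariant map to $\Lambda^k(f)$ extending the framing and label of $P$.

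Then there is a fiberwise homotopy $f_t$ of $f$, constant over $\partial B$, such that $\Per_\cS(f_1)=\emptyset$ and the following holds. The set $\{(t,z)\mid z\in\Per_\cS(f_t)\}$ consists of points of period $k$ and is regular over $B\times I$. It is equivariantly diffeomorphic to $W$ relative to $P$, and its framing and its label, transported to $\Lambda^k(f)$, agree with those of $W$ up to homotopy relative to $P$.
\end{prop}

\begin{proof}
\emph{Step 1: embedding $W$.}
The label of $W$ consists of an invariant map $\beta\colon W\to B$, a map $x\colon W\to M$, and paths $\gamma_y$ from $f(\beta(y),x(y))$ to $x(Ty)$ that are constant for $y\in P$. Any homotopy of $(\beta,x)$ relative to $P$ that keeps $\beta$ invariant is covered by a homotopy of labels. So we may assume that $\beta$ and $x$ are smooth, and that $\beta$, $x$ and $\gamma$ avoid the boundaries of $B$ and $M$.

Choose an invariant smooth $h\colon W\to(-\infty,0]$ with regular zero set $P$. Embed $W/C_k$ and $W$ in Euclidean spaces, and replace $(\beta,x)$ by $(\beta+hp_1,\,x\dotplus hp_2)$, where $p_1$ and $p_2$ are small affine functions on these two spaces. We apply parametric transversality, ignoring pairs of points of $P$ and lines tangent to $P$, since $P$ is already embedded. A double point in two different orbits is given by $b+m$ equations in $2b+2$ variables. A double point in one orbit is given by $m$ equations in $b+1$ variables. A tangent line in the kernel of the derivative is given by $b+m$ equations in $2b+1$ variables. As $b+2<m$, almost every choice gives an embedding.

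We now regard $W$ as a submanifold of $E$. Attach a small open external collar to get $W^+\subset E$, with a free action preserving $\beta$. Extend $h$ to a smooth function on $E$ that is invariant on $W^+$ and positive on $W^+-W$.

\emph{Step 2: a model near $W$.}
By Proposition \ref{linear} and Lemma \ref{balance}, after shrinking the collar, there is a balanced model $(L,\xi)$ on $W^+$ whose framing of $W$ is homotopic to $\varphi_W$. This homotopy need not be relative to $P$. Choose an adapted map $G^0$. One exists because $L$ restricts to the derivative of $T$ on $TW^+$.

Let $s=\epsilon h$, and let $\kappa$ be the Lipschitz constant of $s$. For invariant functions $a>0$ and $0\leq\mu\leq1$ on $W$ put
\begin{align*}
D^{a,\mu}(u,c,v)_{i+1}&=v_{i+1}-L_i(u,v_i)-\big(ac+\mu\,ds(u,v_i)\big)\xi_i,\\
j^{a,\mu}(\zeta)&=\big(d\beta(\zeta),\,-\mu\,ds(\zeta)/a,\,(dx(T^i\zeta))_i\big).
\end{align*}
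Fix $\epsilon>0$ so small that $2C\kappa<1$, with $C$ from Lemma \ref{estimate}, and that $D^{1,\mu}$ is onto for all $\mu$. Rescaling $c$ shows that every $D^{a,\mu}$ is onto. So $\varphi^{a,\mu}=(j^{a,\mu},D^{a,\mu})$ is a framing of $W$. Since $\varphi^{1,0}$ is the framing of the model, $\varphi_W$ is homotopic to $\varphi^{1,1}$.

Define $g(z)=G^0(z,s(z))$ for $z$ near $P$. Then $g=T=f$ on $P$. Along $P$ the restriction of $D^{1,1}$ to $c=0$ is $D_{dg}$, and its kernel is $TP$. So $P$ is regular for $g$, and $\varphi^{a,\mu}$ extends $\varphi(dg)$ whenever $\mu=1$ on $P$.

\emph{Step 3: making $f$ equal to $g$ near $P$.}
By Section \ref{framings}, we may assume that the homotopy from $\varphi_W$ to $\varphi^{1,1}$ extends a path of framings of $P$ from $\varphi(df)$ to $\varphi(dg)$. By Proposition \ref{linear} for $Y=P\times I$ and $\cT=TP$, we may assume that this path comes from a smooth path of linear models. Choose a smooth family of fiberwise maps $g_t$, defined near $P$ and equal to $T$ on $P$, with these derivatives and with $g_0=f$ and $g_1=g$.

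By compactness and regularity there are constants $A_1$ and $A_2$ such that
\[|g_t(z)-g_{t'}(z)|\leq A_1|t-t'|\,d(z,P),\qquad
\max_id(z_i,P)\leq A_2\max_i|z_{i+1}-g_t(z_i)|.\]
Here $z$ is near $P$ and $(z_i)_{i\in\Z/k}$ is a tuple in one fiber near an orbit in $P$. Divide $I$ into intervals $[t_l,t_{l+1}]$ of length less than $1/(A_1A_2)$.

Suppose $f_{t_l}$ has been constructed, agrees with $g_{t_l}$ near $P$, and has $\Per_\cS(f_{t_l})=P$. Let $\rho$ be a cutoff function equal to $1$ near $P$. For $t\in[t_l,t_{l+1}]$ put $f_t(z)=g_{t_l+\rho(z)(t-t_l)}(z)$ on the support of $\rho$, and $f_t=f_{t_l}$ elsewhere. If the support is small enough, an orbit of period at most $k$ that meets it stays close to an orbit in $P$, in the region where $f_{t_l}=g_{t_l}$. Such an orbit has period $k$, and the two inequalities force it to lie in $P$. All other orbits are orbits of $f_{t_l}$. So $\Per_\cS(f_t)=P$.

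The periodic set of this homotopy is $P\times I$, framed by the chosen path. Attaching $(W,\varphi^{1,1})$ at its far end gives $(W,\varphi_W)$ up to homotopy relative to $P$. After transporting the label we may therefore assume that $f=g$ near $P$ and $\varphi_W=\varphi^{1,1}$.

\emph{Step 4: joining $f$ to the model.}
Let
\[\Omega=\{(y,c)\mid y\in W,\ s(y)\leq c\leq0\}\subset E\times\R.\]
The paths $\gamma_y$ define a map $\Omega\to E$ over $B$ that is $f$ on the graph of $s$ and is $T$ on $W\times0$. On these two faces it agrees with $G^0$ near $W\times0$, since $f=g$ near $P$. So it can be deformed, relative to the faces, to agree with $G^0$ near $W\times0$.

By extension and relative smoothing we get a smooth map $G$ over $B$, defined on a neighborhood of $\Omega$ in $E\times\R$ and avoiding $\partial M$, such that
\begin{enumerate}
\item $G$ is adapted to $(L,\xi)$;
\item $G(z,s(z))=f(z)$ for all $z\in E$ near $W$;
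\item the paths $c\mapsto G(y,c)$, $s(y)\leq c\leq0$, represent the label of $W$.
\end{enumerate}

\emph{Step 5: general position.}
An \emph{ordinary step} goes from a point $z\notin W$ to $f(z)$. For $(y,c)\in\Omega$ there is also a step from $y$ to $G(y,c)$, which we call \emph{flat} if $c=0$ and \emph{steep} if $c<0$. We will arrange that
\begin{equation}\label{walks}
\text{no closed walk of length at most $k$ contains a steep step.}
\end{equation}

Let $W'$ be a compact neighborhood of $W$ in $W^+$. Choose a smooth function $\chi\colon E\times\R\to[0,1]$ with zero set $(W'\times0)\cup(\partial B\times M\times\R)$. For a small polynomial map $p\colon\R^b\times\R^N\to\R^N$ of degree at most $k$, replace $G$ and $f$ by
\[G(z,c)\dotplus\chi(z,c)p(z)\qquad\text{and}\qquad f(z)\dotplus\chi(z,s(z))p(z).\]
Since $d\chi=0$ where $\chi=0$, this preserves (1), (2), (3) and the $1$-jet of $f$ along $P$. As $P$ is regular and the other periods in $\cS$ are absent, scaling $p$ gives a homotopy during which $\Per_\cS(f)$ remains $P$, with the same framing.

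If \eqref{walks} fails, take a shortest closed walk containing a steep step. It visits no point twice. It also avoids $P$, because every step from $P$ is flat and ends in $P$.

Fix the sequence of types of its steps, with $l\geq1$ steep and $l'$ ordinary. Such a walk is determined by $l$ points of $\Omega$ with $c<0$ and $l'$ points of $M$, the latter placed in the fiber of the first steep step. These range over a manifold of dimension $l(b+2)+l'm$. Restrict to the open set where the $l+l'$ starting points are distinct and those of the ordinary steps are not in $W$.

A run of flat steps ends in $W$, so it is followed by a steep step. Hence the endpoint of each nonflat step is prescribed by the starting point of the next nonflat step. This gives $l+l'$ equations in $M$. The factor $\chi$ is positive at each nonflat step, and $p$ can take any values at $k$ distinct points. So the equations are transverse as $p$ varies. Since $l(b+2)+l'm<(l+l')m$, they have no solution for almost every $p$. This proves \eqref{walks}.

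It follows that a closed walk of length at most $k$ that meets $W$ has only flat steps. It is then a $T$-orbit in $W$ and has length $k$.

\emph{Step 6: the homotopy.}
Let $\delta>0$. Choose a smooth $\eta\colon\R\to(0,\infty)$ with $0\leq\eta'\leq1$ and $\eta(c)=c$ for $c\geq\delta$. Choose a smooth $\rho\colon E\to[0,1]$ that is $1$ within distance $\sqrt\delta$ of $W$ and $0$ beyond distance $2\sqrt\delta$. Put
\[s_t=s+t\rho\,(\eta(s)-s),\qquad\text{so that}\qquad s\leq s_t\leq\max(s,\delta).\]
For small $\delta$ we can define $f_t(z)=G(z,s_t(z))$ near $W$ and $f_t=f$ elsewhere. We claim that, for small $\delta$,
\begin{equation}\label{claim}
\Per_\cS(f_t)=\{y\in W\mid s_t(y)=0\}\quad\text{for all }t.
\end{equation}
The right side is invariant and $f_t=T$ on it, so it is contained in the left.

Suppose that for a sequence $\delta\to0$ there are other periodic orbits $(z_i)$ with period in $\cS$. Pass to a subsequence on which the period is constant and the points $z_i$ and the numbers $c_i=s_t(z_i)$ converge. If the limit of $z_i$ lies in $W$, then the limit of $(z_i,c_i)$ lies in $\Omega$. So the limit is a closed walk. It meets $W$, since otherwise it would lie in $\Per_\cS(f)=P\subset W$. By Step 5 it is a $T$-orbit of length $k$, and all $c_i$ tend to $0$.

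Lemma \ref{estimate} therefore applies to the late terms of the sequence. Let $\Delta$ be the left side of its inequality. Since $s$ is invariant on $W^+$, we have $|s(z_i)-s(z_l)|\leq2\kappa\Delta$ for all $i$ and $l$. We show that
\begin{equation}\label{osc}
\max_l c_l-\min_l c_l\leq2\kappa\Delta.
\end{equation}
Choose $i$ with $c_i$ maximal. If $s(z_i)\geq\delta$, then $c_i=s(z_i)$, and \eqref{osc} follows from $c_l\geq s(z_l)$.

If $s(z_i)<\delta$, then $c_i\leq\delta$. So $\Delta\leq C\delta$ and $s(y)\leq2\delta$. On $W^+$ the function $s$ is positive off $W$ and has nonzero derivative along $P$. Hence all $T^ly$, and so all $z_l$, are within $O(\delta)$ of $W$. For small $\delta$ this gives $\rho(z_l)=1$ and $c_l=(1-t)s(z_l)+t\eta(s(z_l))$. Now \eqref{osc} follows from $0\leq\eta'\leq1$.

Lemma \ref{estimate} and \eqref{osc} give $\Delta\leq2C\kappa\Delta$, so $\Delta=0$. Thus $z_i=T^iy$ and $s_t(y)=0$. Then $s(y)\leq0$, so $y\in W$. This contradiction proves \eqref{claim}.

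For $y\in W$ the function $t\mapsto s_t(y)$ has exactly one zero $\theta(y)$. It lies in $[0,1)$, and $\theta(y)=0$ exactly when $y\in P$. So $\Per_\cS(f_1)$ is empty, and the periodic set of the homotopy is the graph of $\theta$. Differentiating $f_t$ shows that this set is regular with framing $\varphi^{a,\mu}$, where
\[a=\eta(s)-s,\qquad\mu=1-\theta+\theta\eta'(s).\]
Since $\mu=1$ on $P$, the straight path from $(a,\mu)$ to $(1,1)$ joins this framing to $\varphi_W$ through extensions of the framing of $P$. The transported label at $y$ is the path $t\mapsto f_t(y)$ for $0\leq t\leq\theta(y)$, which is the path in (3).
\end{proof}

\section{The proof of Theorem \ref{main}}

\begin{prop}\label{cell}
Let $B$ be a disc of dimension at most $m-3$. A formal solution on $B\times M$ that is solved over $\partial B$ has a deformation that is solved over $(\partial B\times I)\cup(B\times1)$. The number of suspensions needed is bounded in terms of $M$ and $\cS$.
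\end{prop}

\begin{proof}
All the deformations below stay solved over $\partial B$. By Lemma \ref{presentation} and transport we may assume that the presentation is the smooth one fixed above.

Let $k\in\cS$, and suppose inductively that $Z_d(\omega)=\emptyset$ for all $d\in\cS$ less than $k$. Then $f$ has no points of these periods, and $\Per_\cS(f)$ has no points over $\partial B$. These conditions on $f$ are open. By a small homotopy we make $f$ smooth with values in the interior of $M$. An orbit in the fixed set $P$ of $f^k$ has $k$ distinct points, so a small polynomial perturbation then makes $P$ regular. Transport along these homotopies preserves the inductive hypothesis.

Make $\omega$ stationary near its start. The action of $C_k$ on $Z_k(\omega)$ is free, so we can make this set regular by an equivariant perturbation of $\sigma$ on $U_k$. Extend the perturbation to $U$ with support near $Z_k(\omega)$, away from $\partial(B\times I)$ and from the sets $U_d$ with $d<k$. Now $W=Z_k(\omega)$ is a framed and labeled nullbordism of $P$.

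Apply Proposition \ref{realize} to $W$ and the set $\{d\in\cS\mid d\leq k\}$, and transport $\omega$ along the resulting homotopy. We still have $Z_d(\omega_1)=\emptyset$ for $d<k$. The set $Z_k(\omega_1)$ is the union along $P$ of $W$ and the periodic set of the homotopy with time reversed. It lies over the interior of $B\times I$. By Proposition \ref{realize} it is the framed and labeled double of $W$, so it bounds $W\times I$. Lemma \ref{cancel} removes it relative to $\partial(B\times I)$. This completes the induction, and after the last element of $\cS$ there are no zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $R^\cS_B(f)=0$ is necessary. Conversely, if it holds then $f$ is part of a formal solution over $B$. We construct, one skeleton at a time, a deformation of it that is solved at time $1$.

Pull back along the characteristic map of a cell $D^b\to B$. By induction we have a formal solution over the disc $(D^b\times0)\cup(\partial D^b\times I)$ that is solved over its boundary. There is a homeomorphism of $D^b\times I$ taking this disc to $D^b\times0$ and taking $D^b\times1$ to $(\partial D^b\times I)\cup(D^b\times1)$. The bundle is trivial over $D^b\times I$. So Proposition \ref{cell} extends the formal solution over $D^b\times I$, and the extension is solved over $D^b\times1$.

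The bound on the number of suspensions lets us treat all cells of one dimension at once. After finitely many skeleta we have a fiberwise homotopy from $f$ to a map $g$ with $\Per_\cS(g)=\emptyset$.
\end{proof}

\chapter{The limits of the converse}\label{ch4}

This chapter contains the two counterexamples. The first is a higher dimensional relative of Jiang's examples on surfaces \cite{Jiang}. It uses a Whitehead product, which is stably trivial but is detected by a cup product. The second uses the fact that a single homotopy cancels orbits of all periods at a bounded cost per point.

\section{The dimension of the base}

Let $q=m-1\geq2$ and $B=S^{q-1}$. Remove small disjoint open balls $\Delta_a$ and $\Delta'_a$, $a\in\Z/k$, from the torus $\R^m/\Z^m$, and call the result $M_0$. Let $M$ be obtained by gluing $\partial\Delta_a$ to $\partial\Delta'_a$ by a reflection. So $M$ is the connected sum of the torus with $k$ copies of $S^1\times S^q$.

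Embed
\[X=S^1\vee\bigvee_{a\in\Z/k}S_a\]
as a subpolyhedron of $M_0$, with $S^1$ the first coordinate circle and $S_a$ a $q$-sphere isotopic in $M_0$ to $\partial\Delta_a$. Collapsing the connected sum to a wedge and projecting gives a map $M\to X$ that is a homotopy equivalence on $X$. So there is a retraction $\varpi\colon M\to X$.

The universal cover $\tilde X$ is a line with spheres attached. If $t$ generates the deck group, $\pi_q(\tilde X)$ has basis $t^jx_a$, where $x_a$ is the class of $S_a$ oriented as the boundary of $\Delta_a$.

Define a family $\phi_\beta\colon X\to X$, $\beta\in B$, as follows. On $S^1$ it is a small irrational rotation. For $a\neq0$ it is independent of $\beta$ on $S_a$, and it maps this sphere to $S^1\vee S_{a+1}$ by the class $x_{a+1}$. On $S_0$ it is
\[B\times S_0\longrightarrow B\wedge S_0=S^{2q-1}\xrightarrow{[x_1,tx_1]}S^1\vee S_1.\]
Base points are moved along the arc of the rotation. We identify $S_a-\ast$ with $\R^q$ and arrange that $\phi_\beta$ is constant outside the unit ball. Let $f_\beta=\phi_\beta\varpi$.

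A periodic orbit of $f$ lies in $X-S^1$ and visits the spheres in cyclic order. So its period is a multiple of $k$. Theorem \ref{sharp} follows from this and the next two lemmas.

\begin{lemma}
All fiberwise Fuller traces of $f$ are zero.
\end{lemma}

\begin{proof}
The $n$th Fuller cycle is empty unless $k$ divides $n$, so assume it does.

We first simplify the labels. Let $\kappa\colon X\to S^1=\R/\Z$ collapse the spheres. Since $\kappa\phi$ and $\kappa$ are homotopic on $B\times X$, we have $\kappa\phi=\kappa+d$ for a function $d\colon B\times X\to\R$. Let
\[\Theta^n=\{(\theta_i,d_i)_i\in(S^1\times\R)^n\mid\theta_{i+1}=\theta_i+d_i\}.\]
There are maps $\Lambda^n(f)\to\Lambda^n(\phi)\to B\times\Theta^n$. The first is induced by $\varpi$. The second puts $\theta_i=\kappa(x_i)$, and takes $d_i$ to be $d(\beta,x_i)$ plus the displacement of a lift of $\kappa\gamma_i$.

The composite is an equivariant fiberwise equivalence. To see this it is enough to check that it is a nonequivariant equivalence over the base point $\beta_0$, for all $n$. Applying a map $F$ to its own twisted loops is naturally homotopic to the identity, by sliding along the concatenation of $F\gamma$ and $\gamma$. For $F=\Psi^nf_{\beta_0}$ the iterate $F^k$ has image in the invariant subspace $(S^1)^n$. So the twisted loops in $(S^1)^n$ include as a homotopy equivalence, and they map to $\Theta^n$ by a homotopy equivalence.

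Composing a presentation of $M$ with $\varpi$ gives a presentation of $X$ with the same map $\sigma$. So it is enough to show that the Fuller cycle of $\phi$ is null as a cycle in $B\times\Theta^n$. By Lemma \ref{presentation} we can use any presentation. Embed $X$ in $\R^q\times\R\times\R^{N'}$ so that the ball of radius two in $S_a$ is included by $u\mapsto(u,0,p_a)$, with the $p_a$ distinct. Take the retraction to be orthogonal projection near the unit balls.

Let $U_a\subset B\times\R^q$ be the set of points of $B\times S_a$ that $\phi$ takes into $S_{a+1}-\ast$. The restriction $\phi^a\colon U_a\to\R^q$ is proper, and $d$ is integer valued on $U_a$. Write $v_i=(u_i,u'_i,u''_i)$. The cycle is a disjoint union of pieces indexed by $a\in\Z/k$, with
\[\sigma(v)_{i+1}=\big(u_{i+1}-\phi^{a+i}(\beta,u_i),\ u'_{i+1},\ u''_{i+1}-p_{a+i+1}\big)\]
and label $(0,d(\beta,u_i))_i$. Without adding zeros we may let $(\beta,u_i)$ range over $U_{a+i}$, $u_i'$ over $\R$, and $u''_i$ over a neighborhood of $p_{a+i}$.

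Scale the term $u_{i+1}$ to zero. The zero set stays compact since the $u_i$ are bounded and the $\phi^a$ are proper. Up to an equivariant linear automorphism of the target of $\sigma$, the $a$th piece is now the product over $i$ of nonequivariant cycles $\zeta_{a+i}$ in $B\times\Z$, where $\zeta_a$ has map $(\phi^a(\beta,u),u',u''-p_a)$ and label $d$.

In the coordinates $(u,u')$ the cycle $\zeta_0$ represents the suspension of a Whitehead product $S^{2q-1}\to\bigvee_\Z S^q$. So it is homotopic to an empty cycle by a homotopy that does not involve $u''$. Use this one homotopy in every factor with $a+i=0$ in $\Z/k$. This is equivariant and it empties every piece.
\end{proof}

\begin{lemma}
Every map fiberwise homotopic to $f^k$ has a fixed point.
\end{lemma}

\begin{proof}
The map $f^k$ is fiberwise homotopic to $F_0=\psi\varpi$, where $\psi$ is the identity on $S^1$ and is $[x_a,tx_a]$ on $B\wedge S_a$ for every $a$. Suppose $F_s$ is a fiberwise homotopy and $F_1$ has no fixed points.

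Let $\hat M$ be the cover of $M$ with fundamental group $\pi_1(S^1)$. Then $X$ lifts to $\hat M$, and $F_s$ lifts to a homotopy $B\times M\to\hat M$. Composing with the covering map gives families $\hat F_s$ of self-maps of $\hat M$. Their images lie in one compact set, and $\hat F_1$ has no fixed points.

The manifold $\hat M$ is a tree of pieces glued along spheres. The root is the preimage of $M_0$ in $S^1\times\R^q$, and the other pieces are copies of its preimage in $\R^m$. Take a finite subtree containing the root, and cut off each piece at a large rounded cube whose boundary misses the balls. We get a compact manifold $Q$ whose interior contains $X$ and the images of the $\hat F_s$. Each piece other than the root can be placed, by an inversion, inside the ball along whose boundary it is attached. This identifies $Q$ with $S^1\times J$ minus finitely many open balls $O$, where $J\subset\R^q$ is a rounded cube. Let $\tilde Q\subset\R^m$ be its universal cover, on which $t$ is translation by $e_1$.

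The difference $\hat F_s(\beta,z)-z\in S^1\times\R^q$ lifts to a homotopy $u_s\colon B\times Q\to\R^m$ with
\[u_0(\beta,z)=\tilde\psi_\beta\tilde\varpi(\tilde z)-\tilde z.\]
Here $\tilde\varpi\colon\tilde Q\to\tilde X$ is the retraction induced by $\varpi$, and $\tilde\psi$ is the lift fixing the line. Let $\Xi=\R^m-\{0,e_1\}\simeq S^q\vee S^q$, with generators $\omega_0,\omega_1\in\pi_q(\Xi)$. The map $u_1$ takes values in $\Xi$, and so does every $u_s$ on $B\times\partial Q$. Hence the restriction of $u_0$ to $B\times\partial Q$ extends to a map $B\times Q\to\Xi$. We compute this restriction.

On $B\times S^1\times\partial J$ the $\R^q$-component of $u_0$ is nonzero. The inclusion of $\R\times(\R^q-0)$ in $\Xi$ is nullhomotopic, so $u_0$ is nullhomotopic there.

For a ball $O$ choose a lift $\tilde O$ and a point $o\in\tilde O$. On $B\times\partial O$ the map $u_0$ is homotopic in $\Xi$ to $\tilde\psi_\beta\tilde\varpi(\tilde z)-o$. Write $\tilde\varpi_*[\partial\tilde O]=\sum n_{a,j}t^jx_a$. Up to homotopy $\tilde\psi\tilde\varpi$ factors through $B\wedge\partial O=S^{2q-1}$, with class
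\[\sum n_{a,j}[t^jx_a,t^{j+1}x_a].\]
The class $x_a$ is represented by the boundary of a lift $\tilde\Delta_a$ of $\Delta_a$, and the balls $t^j\tilde\Delta_a$ are disjoint. If $\tilde O$ is in none of them, translation by $-o$ kills every $t^jx_a$ in $\Xi$, and we put $n_O=0$. Otherwise we choose the lift so that $\tilde O\subset\tilde\Delta_a$, and we put $n_O=n_{a,0}$. Translation by $-o$ then takes $x_a$ to $\omega_0$, takes $tx_a$ to $\omega_1$, and kills the other generators. In both cases $u_0$ has class $n_O[\omega_0,\omega_1]$ on $B\wedge\partial O$.

In $\tilde Q$ the sum of the $[\partial\tilde O]$ with $\tilde O\subset\tilde\Delta_a$ is homologous to $x_a$. Therefore $\sum_On_O=k$.

Now regard $B\times Q$ as a subset of $B\times S^1\times S^q$, where $S^q=\R^q\cup\infty$. Extend the map $B\times Q\to S^q\vee S^q$ outside $J$ by the nullhomotopy. Extend it over each $B\times O$ to a map into $S^q\times S^q$, covering the top cell with degree $n_O$ for a common choice of orientation. We obtain a map
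\[B\times S^1\times S^q\longrightarrow S^q\times S^q\]
of degree $\pm k$ that is constant on $B\times S^1\times\infty$. It factors through the suspension $\Sigma^q(B\times S^1)_+$, where cup products vanish. So its degree is zero, a contradiction.
\end{proof}

\section{Infinitely many periods}

Let $\pi$ be a group with a given finite presentation. Let $g=(g_1,\ldots,g_4)$ and $g'=(g'_1,\ldots,g'_4)$ be tuples of words in its generators. For a positive word $w$ in four letters, $w(g)$ and $w(g')$ denote the results of substitution.

Let $m\geq5$, and choose a compact connected smooth $(m-1)$-manifold $K$ with nonempty boundary and fundamental group $\pi$. Form $X$ by attaching a $2$-sphere $x$ and a $3$-sphere $x'$ to $K\times S^1$, each at one boundary point. Let $M$ be the double of the boundary connected sum of $K\times S^1$, $S^2\times D^{m-2}$ and $S^3\times D^{m-3}$. There is a retraction $\varpi\colon M\to X$.

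Define $\phi\colon X\to X$ on $K\times S^1$ by a small irrational rotation of the circle. On the spheres let it represent $\sum g_ix$ and $\sum g'_ix'$. More precisely, four small disjoint discs in each sphere are stretched over that sphere, by an affine expansion on the preimage of a larger disc containing all four. The rest of the sphere goes to $K\times S^1$. Let $f=\phi\varpi$.

For each word $w$ of length $k$, the map $f^k$ has one fixed point with itinerary $w$ in each sphere, and it has no others. The point in $S^2$ has index $1$ and the point in $S^3$ has index $-1$. Their Nielsen classes in $X$ are given by the conjugacy classes of $w(g)$ and $w(g')$. So if $w(g)$ is conjugate to $w(g')$ for all $w$, then all Nielsen numbers of iterates of $f$ are zero. By Theorem \ref{single}, so are all Fuller traces.

\begin{definition}
Condition $P(C,k)$ holds if there is a permutation $w\mapsto w'$ of the positive words of length $k$ such that each $w(g)$ can be changed into $w'(g')$ through words of length at most $Ck$. The moves allowed are cyclic permutation and the insertion or deletion of a relator or a cancelling pair.
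\end{definition}

This condition can be decided from the presentation, $g$, $g'$, $C$ and $k$, since it involves finitely many words.

\begin{lemma}\label{bounded}
If $f$ is homotopic to a map with no periodic points, then there is an integer $C$ such that $P(C,k)$ holds for all $k$.
\end{lemma}

\begin{proof}
Let $f_t$ be the homotopy. Let $\tilde M$ be the regular cover with group $\pi$ defined by $M\to X\to K$. The homotopy lifts to equivariant maps $\tilde f_t$, starting at the lift that is the rotation on the cover of $K\times S^1$. Choose a relatively compact fundamental domain containing the open cells of the chosen lifts of the two spheres, and write $\tilde z$ for the lift of $z\in M$ in it. Fix a Riemannian metric on $M$ and a number $\epsilon$ below the injectivity radius.

Let $U_k\subset M^k\times I$ be the open set where $d(z_{i+1},f_t(z_i))<\epsilon$ for all $i\in\Z/k$. A point of $U_k$ determines elements $s_i\in\pi$ such that $s_i\tilde z_{i+1}$ is within $\epsilon$ of $\tilde f_t(\tilde z_i)$. At all nearby points the elements have the form $s'_i=a_i^{-1}s_ia_{i+1}$. By compactness the $s_i$ and $a_i$ lie in a finite subset of $\pi$ that does not depend on $k$.

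Fix words for the elements of this subset. We pass from $s_0\cdots s_{k-1}$ to $s'_0\cdots s'_{k-1}$ by inserting the words $a_ia_i^{-1}$, permuting cyclically, and applying $k$ identities from a fixed finite list. This uses only words of length $O(k)$. So the words at any two points in one path component of $U_k$ are related through words of length $O(k)$. At the fixed points of $\Psi^kf$ the tuple $(s_i)$ spells $w(g)$ or $w(g')$.

The set $U_k$ contains all fixed points of the homotopy $\Psi^kf_t$, and there are none at $t=1$. By homotopy invariance of the index, the indices of the fixed points of $\Psi^kf$ in each component add up to zero. They agree with the indices for $f^k$. So each component contains equally many points from the two spheres, and pairing them gives the permutation.
\end{proof}

We use two results from recursion theory. Let $W_e$ be the $e$th recursively enumerable set. First, $\{e\mid W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete \cite[\S13.2]{Rogers}. So its complement is not of the form $\{e\mid\exists C\,\forall k\ R(e,C,k)\}$ for a decidable relation $R$. Second, Higman's embedding theorem is uniform: there is an algorithm that takes a countably generated recursive presentation and returns a finite presentation with an explicit embedding of the first group in the second \cite[Theorem 2.2]{Chiodo}. These results are combined in \cite{Chiodo} to study decision problems for groups.

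\begin{proof}[Proof of Theorem \ref{infinite}]
The group
\[\Gamma=\Z\wr\Z=\langle a,b\mid[a,b^iab^{-i}],\ i\geq1\rangle\]
is torsion free, has solvable word problem, and is not finitely presentable \cite{Baumslag}. Let $\Gamma_e$ be defined by the relators with $i\leq|W_e|$. The surjection $\Gamma_e\to\Gamma$ is injective exactly when $W_e$ is infinite.

Let $g$ and $g'$ be the tuple $(a,a^{-1},b,b^{-1})$ in $\Gamma_e$ and in $\Gamma$, respectively. If $w(g')\neq1$, then $w(g)$ and $w(g')$ both have infinite order. Form the HNN extension of $\Gamma_e\ast\Gamma$ with one stable letter conjugating $w(g)$ to $w(g')$ for each such $w$. It has a recursive presentation computable from $e$. Embed it in a finitely presented group $\pi_e$, computably in $e$, and let $f_e$ be the map constructed above from $(\pi_e,g,g')$.

If $W_e$ is infinite, then $w(g)$ is conjugate to $w(g')$ for every $w$. So all Fuller traces of $f_e$ vanish.

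If $W_e$ is finite, then for some $k$ there are more words of length $k$ with $w(g')=1$ than with $w(g)=1$. The moves preserve conjugacy classes, so $P(C,k)$ fails for this $k$ and all $C$.

Suppose the theorem were false in dimension $m$. Then $f_e$ would be homotopic to a map with no periodic points whenever $W_e$ is infinite. By Lemma \ref{bounded} we would have
\[W_e\text{ is infinite}\iff\exists C\ \forall k\ \ P(C,k)\text{ holds for }(\pi_e,g,g').\]
The relation on the right is decidable, so this is impossible.
\end{proof}

This argument shows that one of the maps $f_e$ is a counterexample. We do not have an example with a small explicit fundamental group.

\backmatter

\end{document}
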